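\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ini}{{\rm in}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}
\renewcommand{\refname}{Bibliography}

\title{A Bose condensate and its excitations close to equilibrium -
a short proof of the Arkeryd-Nouri theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\noindent \bf Abstract.}\hspace{0.1in}
Arkeryd and Nouri proved global well-posedness and exponential relaxation near
equilibrium for a kinetic equation coupled to a Gross-Pitaevskii equation in a
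periodic slab. This paper gives a short proof that uses none of their lemmas.
With axial momentum and energy as variables, the collision operator is a
convolution, and its quadratic part is bounded with no weight on its arguments.
One contraction then gives local solutions, and one Lyapunov functional gives
the decay. The momentum cut-off need not be large, and positivity of the
initial datum is shown to propagate.

\footnotetext[2]{Key words; Bose condensate, three-wave collision operator,
Gross-Pitaevskii equation, hypocoercivity.}

\section{Preliminaries and main result.}

\subsection{Physical background.}
Below the transition temperature $T_c$, a dilute Bose gas consists of a
condensate and a cloud of thermal excitations. In the description of \cite{KD}
and \cite{ZNG}, the condensate obeys a Gross-Pitaevskii equation and the cloud a
kinetic equation. They exchange mass through collisions in which two excitations
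merge into one, or one splits into two. Arkeryd and Nouri \cite{AN3} studied a
space-dependent version of this system for temperatures near $0.7T_c$, and proved
the non-linear stability of its equilibrium. Our aim is a simpler proof of their
theorem.

\subsection{The model.}
Fix $g,n_0,\Lambda>0$ and $\mu\geq0$. The position is
$x\in\T=\R/2\pi\mathbb{Z}$, and the momentum $p\in\R^3$ is restricted to
$|p|>\Lambda$. All functions of $p$ are real and cylindrically symmetric about
the $p_x$-axis. Set
\[
E=|p|^2+\mu,\qquad P=\frac{1}{e^{E}-1},\qquad \mathcal{M}_0=n_0+\int P\,dp .
\]
For a function $\varphi$ of $p$, write $\varphi_j=\varphi(p_j)$ and
$[\varphi]=\varphi_1-\varphi_2-\varphi_3$. On triples of momenta, let
\[
d\sigma=\delta(p_{1x}-p_{2x}-p_{3x})\,\delta(E_1-E_2-E_3)\,dp_1dp_2dp_3 .
\]
The collision operator $\mathcal{C}$ is given by
\begin{equation}\label{coll}
\int\mathcal{C}(f)\varphi\,dp=\int q(f)[\varphi]\,d\sigma,\qquad
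q(f)=f_2f_3-f_1(1+f_2+f_3).
\end{equation}
For $0<\lambda\leq1$, the density $f(t,x,p)$ of the excitations and the wave
function $\psi(t,x)$ of the condensate solve
\begin{align}
&\partial_tf+p_x\partial_xf=g\sqrt\lambda\,|\psi|^2\,\mathcal{C}(f),\label{eqf}\\
&\partial_t\psi-i\partial_x^2\psi=\Big(\frac{\sqrt\lambda}{2}\int q(f)\,d\sigma
-i\Big(|\psi|^2+n_0-2\mathcal{M}_0+2\int f\,dp\Big)\Big)g\psi,\label{eqpsi}\\
&f(0)=f_\ini=P(1+\lambda R_\ini),\qquad
\psi(0)=\psi_\ini=\sqrt{n_0}+\lambda\Phi_\ini.\label{init}
\end{align}
This is the system (1.6-9) of \cite{AN3}. The value $\mu=gn_0$ gives the
collision operator and the conserved energy used there. The value $\mu=0$ gives
the Planckian written there, with the matching energy constraint of \cite{AN2}.
The same $\mu$ has to appear in $P$ and in $d\sigma$, since otherwise $q(P)$ has
a strict sign and $P$ is not an equilibrium. We treat every $\mu\geq0$, so both
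readings are covered.

\subsection{The main result.}
Let $H^1=H^1(\T)$, with its Hilbert norm. Let $Y_s$ be the space of functions
$f(x,p)$ such that
\[
\int\frac{(1+|p|)^s}{P(1+P)}\,\|f(\cdot,p)\|_{H^1}^2\,dp<\infty .
\]
A \emph{solution} on a time interval is a pair $(f,\psi)$, continuous in time
with values in $Y_0\times H^1$, that satisfies (\ref{eqf})-(\ref{eqpsi}) in the
sense of distributions. Set
\[
\|R\|_{2,2}^2=\iint R^2\frac{P}{1+P}\,dxdp,\qquad
\alpha(t)=\int\Big(|\partial_x\psi|^2+\frac g2(|\psi|^2-n_0)^2\Big)(t,x)\,dx .
\]
Throughout, $c$ and $C$ denote positive constants that depend only on
$g,n_0,\Lambda,\mu$.

\begin{theorem}\label{main}
There are $c_\zeta,\eta_1>0$ with the following property. Let $0<\lambda\leq1$,
$PR_\ini\in Y_3$ and $\Phi_\ini\in H^1$, and assume that
\begin{align}
&\iint p_xPR_\ini\,dxdp=\iint EPR_\ini\,dxdp=0,\qquad
\int\Big(|\psi_\ini|^2-n_0+\lambda\int PR_\ini\,dp\Big)dx=0,\label{constr}\\
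&\|\Phi_\ini\|_{H^1}\leq\eta_1,\qquad
\eta:=\|R_\ini\|_{2,2}+\|\partial_xR_\ini\|_{2,2}\leq\eta_1.\label{small}
\end{align}
Then (\ref{eqf})-(\ref{init}) has exactly one solution
$(f,\psi)=(P(1+\lambda R),\psi)$ on $\R^+$. It satisfies
\begin{equation}\label{reg}
f\in C_b(\R^+;Y_3),\qquad |\psi|^2\mathcal{C}(f)\in C_b(\R^+;Y_{-3}),\qquad
\psi\in C_b(\R^+;H^1).
\end{equation}
The limit $\alpha_\infty=\lim_{t\to\infty}\alpha(t)$ exists. With
$\zeta=c_\zeta\sqrt\lambda$, one has for all $t\geq0$
\begin{align}
&\|R(t)\|_{2,2}+\|\partial_xR(t)\|_{2,2}\leq2\eta\,e^{-\zeta t},\qquad
\alpha(t)\leq2\lambda,\label{bounds}\\
&\Big|\int|\psi(t,x)|^2dx-2\pi n_0\Big|+|\alpha(t)-\alpha_\infty|
\leq C\lambda e^{-\zeta t}.\label{limits}
\end{align}
If $f_\ini>0$ a.e., then $f(t)>0$ a.e.\ for every $t\geq0$.
\end{theorem}

This is Theorem 1.1 of \cite{AN3}, with $\lambda_1=1$ and for any cut-off
$\Lambda>0$. The regularity (\ref{reg}) implies the weighted $L^2$ bound in time
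stated there, and shows that $f$ is a strong solution and $\psi$ an
$H^1$-solution. Three details of the printed statement have to be amended.
\begin{itemize}
\item The limit of $\int|\psi|^2dx$ is $2\pi n_0$, as in the proof in \cite{AN3},
rather than $n_0$.
\item The conclusion $f>0$ needs a sign condition on $f_\ini$. Indeed,
(\ref{constr})-(\ref{small}) allow $R_\ini=-2/\lambda$ on a small set of momenta.
\item In \cite{AN3} the symbol $c_\zeta$ stands both for the rate constant and
for the prefactor in (\ref{bounds}). These must be two constants, as the remark
at the end of Section 4 shows.
\end{itemize}

We know of no proof of the theorem other than that of \cite{AN3}, which relies on
the study of the linearized operator in \cite{AN2}. The space-homogeneous problem
with large data is solved in \cite{AN1}. Linearized homogeneous models in other
temperature ranges are analyzed in \cite{E} and \cite{ET}, and another
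kinetic-Schr\"odinger system in \cite{ST}.

Several ideas below are borrowed. The plan of controlling $\alpha$ through the
exponential decay of $f-P$ is that of \cite{AN3}. The symmetric form of the
linearized operator, the size of its collision frequency, its kernel, and the
passage from compactness to a spectral inequality are in \cite{AN2}. We reprove
these facts. Correcting the energy by a finite rank cross term is Kawashima's
method of compensating functions \cite{K}; see also \cite{DMS}, \cite{D} and
\cite{MN}. The likeness between three-wave and coagulation-fragmentation equations
is known in the isotropic case \cite{C}, and our positivity argument adapts the
weighted $L^1$ estimates used for uniqueness in that field \cite{BC}.

The simplification comes from three observations.
\begin{enumerate}
\item In the variables $(p_x,E)$ a collision is an addition of vectors in the
plane. The bounds on the integral operators, compactness included, then reduce to
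the inequalities (\ref{young}).
\item Mass is not a collision invariant, and as a result the kernel $\mathcal N$
of the linearized operator satisfies $\mathcal N\cap p_x\mathcal N=\{0\}$. This
is hypocoercivity index one in the language of \cite{AAC}. The linear independence
of four monomials thus replaces the Fourier moment system and the large $\Lambda$
expansions of \cite[Lemma 3.3]{AN3}.
\item The quadratic term needs no weight on its arguments, in contrast with
\cite[Lemma 2.5]{AN3}. Local solutions therefore come from one contraction in an
unweighted space, instead of the nested iterations of
\cite[Proposition 4.2]{AN3}.
\end{enumerate}
Section 2 treats the collision operator. Section 3 contains the a priori
estimates and the positivity. In Section 4 local solutions are constructed and
continued for all time.

\section{Properties of the collision operator.}
Write $u=p_x$. A cylindrically symmetric function is a function of $z=(u,E)$ in
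the open convex set
\[
D=\{(u,E);\ E>\mu+\max(u^2,\Lambda^2)\},\qquad\text{and}\qquad dp=\pi\,du\,dE .
\]
Let $L^r=L^r(D,dp)$, and let $(\cdot,\cdot)$ be the scalar product of $L^2$. The
measure $\sigma$ lives on the triples in $D^3$ with $z_1=z_2+z_3$. Any two of the
three points serve as coordinates there, and $d\sigma=\pi\,dp_jdp_k$ for
$j\neq k$. Hence, for $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{young}
\int|a_jb_k|\,d\sigma\leq\pi\|a\|_{L^1}\|b\|_{L^1},\qquad
\int|a_jb_k\varphi_l|\,d\sigma\leq\pi\|a\|_{L^1}\|b\|_{L^2}\|\varphi\|_{L^2}.
\end{equation}
The second inequality follows from the first by the Cauchy-Schwarz inequality for
$|a_j|d\sigma$.

Set $w=\sqrt{P(1+P)}$. This is a decreasing function of $E$, bounded by
$Ce^{-E/2}$. When $E_1=E_2+E_3$, the numbers $(1+P_1)P_2P_3$ and
$P_1(1+P_2)(1+P_3)$ coincide, so both equal their geometric mean $w_1w_2w_3$.
This gives
\[
q(P)=0,\qquad 1+P_2+P_3=\frac{w_2w_3}{w_1},\qquad
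P_3-P_1=\frac{w_1w_3}{w_2},\qquad P_2-P_1=\frac{w_1w_2}{w_3}.
\]
Consequently $\mathcal{C}(P+wh)=w\,(Lh+\Gamma(h,h))$, where
\begin{align}
&(Lh,\varphi)=-\int w_1w_2w_3\,[h/w]\,[\varphi/w]\,d\sigma,\label{L}\\
&(\Gamma(h,\tilde h),\varphi)=\int\big(w_2w_3h_2\tilde h_3-w_1w_2h_1\tilde h_2
-w_1w_3h_1\tilde h_3\big)[\varphi/w]\,d\sigma.\label{Gamma}
\end{align}
Multiplying out the brackets in (\ref{L}) gives $L=K-\nu$. The three diagonal
terms form the collision frequency
\begin{equation}\label{nu}
\nu(z)=\pi\int_{z_1=z}(1+P_2+P_3)\,dp_2+2\pi\int_{z_2=z}(P_3-P_1)\,dp_3 ,
\end{equation}
and $(Kh,\varphi)$ is the sum of six terms $\pm\int w_jh_k\varphi_l\,d\sigma$ with
$\{j,k,l\}=\{1,2,3\}$.

\begin{lemma}\label{lem-bounds}
One has $c(1+|p|)^3\leq\nu\leq C(1+|p|)^3$, and
\begin{equation}\label{KG}
\|Kh\|_{L^2}\leq C\|h\|_{L^2},\qquad
\|\nu^{-\frac12}\Gamma(h,\tilde h)\|_{L^2}\leq C\|h\|_{L^2}\|\tilde h\|_{L^2}.
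\end{equation}
The bounds (\ref{KG}) also hold with $L^2(D;A)$ in place of $L^2$, for $A=H^1$
and for $A=C(I;H^1)$, uniformly in the compact interval $I$.
\end{lemma}
\pf{Lemma \ref{lem-bounds}}
Both integrands in (\ref{nu}) are positive. The first is bounded and is
integrated over part of the ball $|p_2|<|p|$, and the second is at most $P_3$.
This gives the upper bound on $\nu$.

For $|s|<\sqrt E/10$ and $|\tau|<E/10$, the points $z/2\pm(s,\tau)$ have squared
first coordinate at most $0.36E$ and second coordinate at least $0.4E$. So both
lie in $D$ once $E$ exceeds some $E_*$, and the first integral is then at least
$cE^{3/2}$. For $E\leq E_*$, take $M$ so large that $z_3$ and $z+z_3$ lie in $D$
for all $z_3\in[0,1]\times[M,M+1]$. On this square $P_3-P_1\geq c$, because
$E_1\geq E_3+\Lambda^2$. The lower bound follows.

The bound on $K$ is the second inequality of (\ref{young}) with $a=w$. The
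integrand of (\ref{Gamma}) consists of nine terms
$\pm w_jw_kw_l^{-1}h_j\tilde h_k\varphi_l$, with $j<k$ and $1\leq l\leq3$.
\begin{itemize}
\item If $l=j$, the first inequality of (\ref{young}) bounds the integral by
$\pi\|h\varphi\|_{L^1}\|w\tilde h\|_{L^1}$. The case $l=k$ is symmetric.
\item If $j=1$ and $l\notin\{j,k\}$, then $w_1\leq w_l$, and the second inequality
gives the bound $\pi\|w\tilde h\|_{L^1}\|h\|_{L^2}\|\varphi\|_{L^2}$.
\item The remaining term is $(1+P_2+P_3)h_2\tilde h_3\varphi_1$. By the
Cauchy-Schwarz inequality, (\ref{young}) and (\ref{nu}), its integral is at most
\[
\Big(C\int h_2^2\tilde h_3^2\,d\sigma\Big)^{\frac12}
\Big(\int(1+P_2+P_3)\varphi_1^2\,d\sigma\Big)^{\frac12}
\leq C\|h\|_{L^2}\|\tilde h\|_{L^2}\|\nu^{\frac12}\varphi\|_{L^2}.
\]
\end{itemize}
Since $w\in L^2$ and $\nu\geq c$, (\ref{KG}) follows by duality. Each integrand
was estimated by its absolute value, and $\|ab\|_A\leq C\|a\|_A\|b\|_A$. The last
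statement therefore follows by applying the same estimates to $\|h(z)\|_A$ and
$\|\tilde h(z)\|_A$.
\cqfd

Let $\mathcal N$ be the span of $uw$ and $Ew$. Write $h_\parallel$ for the
orthogonal projection of $h\in L^2$ on $\mathcal N$, and
$h_\perp=h-h_\parallel$. Both projections are bounded for the norm
$\|\nu^{\frac12}\cdot\|_{L^2}$. Since $[u]=[E]=0$,
\begin{equation}\label{invar}
L\chi=0,\qquad (Lh,\chi)=(\Gamma(h,h),\chi)=0,\qquad \chi\in\mathcal N,\ h\in L^2 .
\end{equation}

\begin{lemma}\label{lem-gap}
If $\nu^{\frac12}h\in L^2$, then
$-(Lh,h)\geq c\|\nu^{\frac12}h_\perp\|_{L^2}^2$.
\end{lemma}
\pf{Lemma \ref{lem-gap}}
By (\ref{L}), $-(Lh,h)\geq0$. In case of equality, $\phi=h/w$ satisfies
$\phi(y+z)=\phi(y)+\phi(z)$ a.e.\ on the open set where $y,z,y+z\in D$. Applying
$\partial_{y^a}(\partial_{y^b}-\partial_{z^b})$ in the sense of distributions,
where $a,b$ label the two coordinates, gives $\partial_a\partial_b\phi(y)=0$ on
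that set. Every $y\in D$ occurs, with $z=(0,M)$ and $M$ large. So $\phi$ is affine
on $D$. The equation makes its constant term vanish, that is, $h\in\mathcal N$.

The operator $\nu^{-\frac12}K\nu^{-\frac12}$ is Hilbert-Schmidt, since by
(\ref{young}) and Lemma \ref{lem-bounds},
\[
\int w_j^2\,\nu_k^{-1}\nu_l^{-1}\,d\sigma
\leq\pi\|w^2\|_{L^1}\|\nu^{-1}\|_{L^2}^2<\infty .
\]
Thus $-\nu^{-\frac12}L\nu^{-\frac12}$ is a non-negative self-adjoint compact
perturbation of the identity, with kernel $\nu^{\frac12}\mathcal N$. By the
spectral theorem it is coercive on the orthogonal complement of its kernel. This
means that
$-(Lh,h)\geq c\min_{\chi\in\mathcal N}\|\nu^{\frac12}(h-\chi)\|^2_{L^2}$. The
lemma follows because $h_\perp=(h-\chi)_\perp$.
\cqfd

\section{Estimates for the perturbation.}
Let $\|\cdot\|$ be the norm of the Hilbert space $H=L^2(D;H^1)$, and let
$\|h\|_\pm=\|\nu^{\pm\frac12}h\|$. Put
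\[
f=P+wh,\qquad m=\frac{|\psi|^2}{n_0}-1,\qquad \varepsilon=gn_0\sqrt\lambda .
\]
Since $wh=\lambda PR$,
\begin{equation}\label{hR}
\|h\|\leq\lambda\big(\|R\|_{2,2}+\|\partial_xR\|_{2,2}\big)\leq\sqrt2\,\|h\| .
\end{equation}
A solution on $I$ is now a pair $(h,\psi)\in C(I;H\times H^1)$ with
\begin{align}
&\partial_th+u\partial_xh=\varepsilon F,
&&F=(1+m)(Lh+\Gamma(h,h)),\label{eqh}\\
&\partial_t\psi-i\partial_x^2\psi=(V-ign_0m)\psi,
&&V=-\frac{g\sqrt\lambda}{2}(Lh+\Gamma(h,h),w)-2ig(h,w).\label{eqV}
\end{align}
Here we used $\int q(f)d\sigma=-\int\mathcal{C}(f)dp$. By Lemma \ref{lem-bounds}
and the decay of $w$, the map $h\mapsto V$ is the sum of a bounded linear and a
bounded quadratic map from $H$ to $H^1$, uniformly in $\lambda$.

The distance to the circle of equilibria is
\[
\rho(t)=\|h(t)\|+\min_{a\in\mathbb{C},\ |a|^2=n_0}\|\psi(t)-a\|_{H^1}.
\]
When $\rho\leq1$, one has $\|m\|_{H^1}\leq C\rho$ and
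$\|V\psi\|_{H^1}\leq C\|h\|$.

For a compact interval $I$, let $X_I=L^2(D;C(I;H^1))$, a subspace of $C(I;H)$.
Call a solution on $I$ \emph{regular} if $\nu^{\frac12}h\in X_I$. In that case
$\nu^{-\frac12}F\in X_I$ by Lemma \ref{lem-bounds}. For a.e.\ $z$, the map
$t\mapsto h(t,\cdot+tu,z)$ is then $C^1$ into $H^1$, with derivative
$\varepsilon F(t,\cdot+tu,z)$.

\medskip
\noindent\emph{Throughout this section, $(h,\psi)$ is a regular solution on
$I=[0,t_1]$, with $\rho\leq1$ and with initial data satisfying (\ref{constr}).}
\medskip

If $\theta$ is a polynomial in $z$ times $w$, the moment $(h,\theta)$ belongs to
$C(I;H^1)\cap C^1(I;L^2(\T))$ by (\ref{eqh}). By (\ref{invar}),
$\int(h,\chi)dx$ is constant for $\chi\in\mathcal N$. Also,
\[
\frac{d}{dt}\int|\psi|^2dx=2\int|\psi|^2\,{\rm Re}\,V\,dx
=-\varepsilon\int(F,w)\,dx=-\frac{d}{dt}\int(h,w)\,dx .
\]
So (\ref{constr}) is propagated:
\begin{equation}\label{cons}
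\int h_\parallel\,dx=0,\qquad \int|\psi|^2dx-2\pi n_0=-\int(h,w)\,dx,\qquad t\in I.
\end{equation}

\begin{lemma}\label{lem-alpha}
On $I$, one has $\rho\leq\|h\|+C\sqrt\alpha$ and
$|\alpha'|\leq C\sqrt\alpha\,\|h\|$.
\end{lemma}
\pf{Lemma \ref{lem-alpha}}
At some point $x_0$, $\pi g(|\psi(x_0)|^2-n_0)^2\leq\alpha$. So $\psi(x_0)$ is
within $C\sqrt\alpha$ of the circle $|a|^2=n_0$. Moreover
$\|\psi-\psi(x_0)\|_{H^1}\leq C\|\partial_x\psi\|_{L^2(\T)}\leq C\sqrt\alpha$.
This proves the first bound.

Let $Z=-\partial_x^2\psi+g(|\psi|^2-n_0)\psi$. For a function $\psi$ that is
smooth in $x$ and satisfies $\partial_t\psi=-iZ+v$, one has
$\alpha'=2\,{\rm Re}\int\bar Z\partial_t\psi\,dx=2\,{\rm Re}\int\bar Zv\,dx$, or
\begin{equation}\label{dalpha}
\alpha'=2\,{\rm Re}\int\big(\partial_x\bar\psi\,\partial_xv
+g(|\psi|^2-n_0)\bar\psi v\big)dx .
\end{equation}
The partial Fourier sums $\psi_N$ of our solution satisfy such an equation with
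some $v_N$. The right hand side of (\ref{eqV}) belongs to $C(I;H^1)$, so
$\psi_N\to\psi$ and $v_N\to V\psi$ in $C(I;H^1)$. Hence (\ref{dalpha}) holds for
the solution, with $v=V\psi$. The Cauchy-Schwarz inequality gives the second
bound.
\cqfd

\begin{lemma}\label{lem-decay}
There are $r_0\in(0,1]$ and $c_\zeta>0$, independent of $\lambda$ and $t_1$, such
that if $\rho\leq r_0$ on $I$, then
\[
\|h(t)\|\leq\sqrt2\,e^{-\zeta t}\|h(0)\|,\qquad t\in I,\qquad
\zeta=c_\zeta\sqrt\lambda .
\]
\end{lemma}
\pf{Lemma \ref{lem-decay}}
By Lemma \ref{lem-bounds} and (\ref{invar}),
\begin{equation}\label{Fbound}
\|Lh\|_-\leq C\|h_\perp\|_+,\qquad
\|F-Lh\|_-=\|mLh+(1+m)\Gamma(h,h)\|_-\leq C\rho\|h\|_+ .
\end{equation}
Translations are isometries of $H^1$, so
$\frac{d}{dt}\|h\|^2=2\varepsilon\langle F,h\rangle_H$. Lemma \ref{lem-gap},
applied to $h$ and to $\partial_xh$, gives
\begin{equation}\label{micro}
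\frac{d}{dt}\|h\|^2\leq\varepsilon\big(-c\|h_\perp\|_+^2+C\rho\|h\|_+^2\big).
\end{equation}

The four functions $uw$, $Ew$, $u^2w$, $uEw$ are linearly independent. So there
is an operator $B:L^2\to\mathcal N$ that vanishes on their orthogonal complement
and satisfies
\begin{equation}\label{B}
B\chi=0,\qquad B(u\chi)=\chi,\qquad \chi\in\mathcal N .
\end{equation}
It has the form $Bh=(h,\theta)uw+(h,\tilde\theta)Ew$, where $\theta$ and
$\tilde\theta$ are polynomials times $w$. In particular $B$ stays bounded when
composed on either side with a weight of polynomial growth. Set
\[
J=\int(Bh,\partial_xh)\,dx,\qquad\text{so that}\qquad |J|\leq C\|h\|^2 .
\]
For $a,b\in C(I;H^1)\cap C^1(I;L^2(\T))$, one has
$\frac{d}{dt}\int b\,\partial_xa\,dx
=\int(\partial_tb\,\partial_xa-\partial_xb\,\partial_ta)\,dx$.
Apply this to the moments of $h$ in $J$, and write $v=\partial_xh$. Since
$\partial_th=-uv+\varepsilon F$, and $(Bv,F)=0$ by (\ref{invar}),
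\[
J'=\int\big(-(B(uv),v)+(Bv,uv)+\varepsilon(BF,v)\big)\,dx .
\]
By (\ref{B}), $B(uv)=v_\parallel+B(uv_\perp)$ and $Bv=Bv_\perp$. As
$\varepsilon\leq gn_0$, it follows that
\[
J'\leq-\int\|\partial_xh_\parallel\|_{L^2}^2\,dx
+C\big(\|h_\perp\|+\|F\|_-\big)\|h\| .
\]
The integral is at least $c\|h_\parallel\|_+^2$, by (\ref{cons}), the Poincar\'e
inequality and the equivalence of norms on $\mathcal N$. Using (\ref{Fbound}),
$\|h_\parallel\|_+^2\geq\frac12\|h\|_+^2-\|h_\perp\|_+^2$ and Young's inequality,
we obtain
\begin{equation}\label{macro}
J'\leq-c\|h\|_+^2+C\|h_\perp\|_+^2+C\rho\|h\|_+^2 .
\end{equation}

Let $\mathcal E=\|h\|^2+\kappa\varepsilon J$. Fix $\kappa\in(0,1]$, independent
of $\lambda$, so small that $\frac23\|h\|^2\leq\mathcal E\leq\frac43\|h\|^2$ and
that the $h_\perp$ term of (\ref{micro}) absorbs $\kappa\varepsilon$ times that of
(\ref{macro}). Then
\[
\mathcal E'\leq-\varepsilon(c\kappa-C\rho)\|h\|_+^2 .
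\]
For $r_0$ small this gives $\mathcal E'\leq-2c_\zeta\sqrt\lambda\,\mathcal E$ with
some $c_\zeta>0$, and the lemma follows.
\cqfd

\begin{lemma}\label{lem-pos}
If $f_\ini>0$ a.e., then $f(t)>0$ a.e.\ for every $t\in I$.
\end{lemma}
\pf{Lemma \ref{lem-pos}}
Since $|f|\leq P+Cw\|h(t,\cdot,z)\|_{H^1}$, each moment $\int E^n|f|dp$ is bounded
uniformly in $(t,x)$. So the integrals below converge absolutely. Let
$f^-=\max(-f,0)$, let $s$ be the indicator function of $\{f<0\}$, and set
$y(t)=\iint Ef^-dxdp$. Differentiate $f^-$ along characteristics and use
(\ref{coll}) with $\varphi=-Es$. By $E_1=E_2+E_3$ and the symmetry between the
indices $2$ and $3$,
\[
y'=2g\sqrt\lambda\int|\psi|^2\int E_2(s_2-s_1)\,q(f)\,d\sigma dx
\qquad\text{for a.e. }t.
\]
Write $q(f)=-f_1+f_3(f_2-f_1)-f_1f_2$. Both $-(s_2-s_1)f_1$ and
$(s_2-s_1)(f_2-f_1)$ are non-positive, so
\[
(s_2-s_1)\,q(f)\leq f_3^-\big(|f_1|+|f_2|\big)+f_1^-|f_2|+f_2^-|f_1| .
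\]
Since $E_2\leq E_1$, each of these four terms multiplied by $E_2$ is at most
$f_j^-E_k|f_k|$ for some $j\neq k$. By (\ref{young}) and $E\geq\Lambda^2$, we get
$y'\leq Cy$. As $y(0)=0$, this shows that $f\geq0$.

Now drop the non-negative terms of $\mathcal{C}(f)$. This gives
$\mathcal{C}(f)\geq-(\nu+4\pi\int f\,dp)f\geq-C\nu f$. Therefore
$f(t,x+tu,z)\geq e^{-C\nu(z)t}f_\ini(x,z)>0$.
\cqfd

\section{Proof of the main theorem.}
For fixed $z$ and $I=[0,T]$, define
\[
(\mathcal S\phi)(t,x)=\varepsilon\int_0^te^{-\varepsilon\nu\tau}
\phi(t-\tau,x-\tau u)\,d\tau .
\]
By Minkowski's inequality, its norm on $C(I;H^1)$, and also on $L^2(I;H^1)$,
satisfies
\begin{equation}\label{S}
\|\mathcal S\|\leq\min(\nu^{-1},\varepsilon T)\leq C\sqrt T\,\nu^{-\frac12}.
\end{equation}
Write $F=-\nu h-\nu mh+Q$, with $Q=(1+m)(Kh+\Gamma(h,h))$. Apply Duhamel's formula
to the transport equation, on bounded sets of $z$, and to the Schr\"odinger
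equation. A pair $(h,\psi)\in C(I;H\times H^1)$ is then a solution if and only if
\begin{align}
&h=e^{-\varepsilon\nu t}h(0,x-tu,z)-\nu\,\mathcal S(mh)+\mathcal SQ,\label{mild1}\\
&\psi=e^{it\partial_x^2}\psi(0)
+\int_0^te^{i(t-\tau)\partial_x^2}\big((V-ign_0m)\psi\big)(\tau)\,d\tau.\label{mild2}
\end{align}

\begin{proposition}\label{local}
There are $r\in(0,r_0/2]$ and $T\in(0,1]$, independent of $\lambda$, with the
following properties.

\noindent(i) For initial data with $\rho(0)\leq r$, there is a solution on
$I=[0,T]$ with $\rho\leq2r$ and $\|h\|_{X_I}\leq2\|h(0)\|$. Any solution with the
same data agrees with it near $t=0$.

\noindent(ii) Let $I=[0,t_1]$ have any length. A solution on $I$ with $\rho\leq2r$
and $h\in X_I$ satisfies
\[
\|\nu^{\frac12}h\|_{X_I}\leq2\|h(0)\|_++C\big(\|h\|_{X_I}+\|h\|_{X_I}^2\big).
\]
\end{proposition}
\pf{Proposition \ref{local}}
(i) Let $A=C(I;H^1)$, and let $a$ realize the minimum in $\rho(0)$. Take
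$U=(h,\psi-a)$ as unknown in $X_I\times A$, with the sum norm. Since
$e^{it\partial_x^2}a=a$, the system (\ref{mild1})-(\ref{mild2}) reads
$U=U_0+\mathcal F(U)$. Here the free evolution $U_0$ has norm at most $r$, and
$\mathcal F(0)=0$.

On the ball of radius $2r$, the map $U\mapsto m$ is $C$-Lipschitz into $A$ and
vanishes at $U=0$. Together with Lemma \ref{lem-bounds}, this shows that on this
ball
\begin{equation}\label{lip}
mh\ \text{ is $Cr$-Lipschitz},\qquad
\nu^{-\frac12}Q\ \text{ and }\ (V-ign_0m)\psi\ \text{ are $C$-Lipschitz},
\end{equation}
as functions of $U$ with values in $X_I$, $X_I$ and $A$ respectively. By
(\ref{S}), $\mathcal F$ has Lipschitz constant at most $C(r+\sqrt T)$. Choose $r$
and $T$ so that this is at most $\frac12$. Then $U_0+\mathcal F$ is a contraction
of the ball, and its fixed point is a solution with $\rho\leq2r$. The first
component of $\mathcal F$ vanishes whenever $h=0$, so
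$\|h\|_{X_I}\leq\|h(0)\|+\frac12\|h\|_{X_I}$.

Let $\tilde U$ correspond to another solution with the same data. By continuity,
$\tilde U(t)$ has norm at most $2r$ in $H\times H^1$ on some interval
$I'=[0,T']\subset I$. The bounds (\ref{lip}) also hold at each fixed time, with
$H$ and $H^1$ in place of $X_I$ and $A$. Since $L^2(I';H)=L^2(D;L^2(I';H^1))$, the
$L^2$ version of (\ref{S}) gives
\[
\|U-\tilde U\|_{L^2(I';H)\times L^2(I';H^1)}
\leq\tfrac12\|U-\tilde U\|_{L^2(I';H)\times L^2(I';H^1)} .
\]
Hence $U=\tilde U$ on $I'$.

\noindent(ii) Again let $A=C(I;H^1)$. For a.e.\ $z$, (\ref{mild1}) and
$\|\mathcal S\|\leq\nu^{-1}$ give
\[
\|h(z)\|_A\leq\|h(0,\cdot,z)\|_{H^1}+Cr\|h(z)\|_A+\nu^{-1}\|Q(z)\|_A .
\]
We may assume that $r$ was chosen with $Cr\leq\frac12$. Absorb the middle term,
multiply by $\nu^{\frac12}$, take the $L^2$ norm in $z$, and bound
$\nu^{-\frac12}Q$ by Lemma \ref{lem-bounds}.
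\cqfd

\pf{Theorem \ref{main}}
Take $\eta_1\leq r/2$. By (\ref{small}), (\ref{hR}) and $PR_\ini\in Y_3$,
\[
\rho(0)\leq r,\qquad \|h(0)\|\leq\lambda\eta,\qquad
\sqrt{\alpha(0)}\leq C\lambda\eta_1,\qquad \|h(0)\|_+<\infty .
\]
Suppose that a solution exists on $I_n=[0,nT]$, with $\rho\leq2r$ and
$h\in X_{I_n}$. This is true for $n=1$ by Proposition \ref{local}(i). The solution
is regular by Proposition \ref{local}(ii). Lemmas \ref{lem-decay} and
\ref{lem-alpha} then give, on $I_n$,
\begin{equation}\label{final}
\|h(t)\|\leq\sqrt2\,\lambda\eta\,e^{-\zeta t},\qquad
\sqrt{\alpha(t)}\leq\sqrt{\alpha(0)}+C\int_0^t\|h\|\,d\tau
\leq C\eta_1\sqrt\lambda,\qquad \rho(t)\leq C\eta_1 .
\end{equation}
The constants depend neither on $n$ nor on $\lambda$. Fix $\eta_1$ so small that
(\ref{final}) implies $\alpha\leq2\lambda$ and $\rho\leq r$. Proposition
\ref{local}(i), started at time $nT$, now extends the solution to $I_{n+1}$, with
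$\rho\leq2r$ and $h\in X_{I_{n+1}}$. By induction the solution is global, and
(\ref{final}) holds on $\R^+$.

Since $\rho\leq r$ at all times, a solution that agrees with ours up to some time
also agrees with it a little longer. Uniqueness follows by continuity.

The bounds (\ref{bounds}) follow from (\ref{final}) and (\ref{hR}). By Lemma
\ref{lem-alpha}, $|\alpha'(t)|\leq C\lambda^{\frac32}e^{-\zeta t}$. So
$\alpha_\infty$ exists and
$|\alpha(t)-\alpha_\infty|\leq C\lambda e^{-\zeta t}$. The mass identity in
(\ref{cons}) gives the rest of (\ref{limits}).

Next, $\|h\|_{X_{I_n}}\leq2\sum_{j\geq0}\|h(jT)\|<\infty$ for all $n$. Proposition
\ref{local}(ii) therefore gives $\nu^{\frac12}h\in C_b(\R^+;H)$, and Lemma
\ref{lem-bounds} gives $\nu^{-\frac12}F\in C_b(\R^+;H)$. As
$|\psi|^2\mathcal{C}(f)=n_0wF$ and $\rho\leq r$, this proves (\ref{reg}).
Positivity is Lemma \ref{lem-pos}.
\cqfd

\noindent{\bf Remark.}
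The right hand side $2\eta e^{-\zeta t}$ in (\ref{bounds}) cannot in general be
replaced by $b\eta_1e^{-b\sqrt\lambda t}$ with a single constant $b$, even for
small $\lambda$ and $\eta_1$. Whatever $b$ is, that bound would give
$\int_0^\infty\|h\|dt\leq\eta_1\sqrt\lambda$. Take $\Phi_\ini=0$ and
$h(0)=\lambda\eta_1\varphi$, where $\varphi$ is independent of $x$, supported in
$|p|\leq\Lambda+1$, orthogonal to $w$, $uw$, $Ew$, and $\|\varphi\|=1$. For small
$\lambda$ one has $|m|\leq1$ and $\|h\|\leq1$. Testing (\ref{eqh}) with $\varphi$
and integrating over $t>0$ then gives
\[
\lambda\eta_1\leq C_\Lambda\,\varepsilon\int_0^\infty\|h\|\,dt
\leq C_\Lambda\,gn_0\,\lambda\eta_1 .
\]
The constant $C_\Lambda$ comes from the upper bounds in Lemma \ref{lem-bounds},
which depend on $\Lambda$ alone. This is a contradiction when
$gn_0<1/C_\Lambda$.

\end{document}
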